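\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\O{{\mathcal O}}
\def\K{{\mathbb K}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bX{{\boldsymbol X}}
\def\cS{{\mathcal S}}
\def\fd{{\mathfrak d}}
\def\d{{\rm d}}
\def\dd{{\rm d}_{\rm dR}}
\def\red{{\rm red}}
\def\id{{\rm id}}
\def\nat{\natural}
\def\pd{\partial}
\def\ot{\otimes}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{The canonical bundle of a d-critical locus\\ beyond the reduced subscheme}
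\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce constructed the canonical bundle of a d-critical locus $(X,s)$ on the reduced subscheme $X^\red$, in characteristic $p\ne2$. We find equations for the largest closed subscheme $X^\nat\subseteq X$ on which the construction works, in every characteristic and for complex analytic spaces.

If $p=0$ then $X^\nat$ contains the subscheme defined by the integral closure of the Jacobian ideal $I$. If $p$ is odd the same holds for the rational power $I^{1-1/p}$. Both bounds are sharp. If $p=2$ then $X^\nat=X$. For each $p\ne2$ we give a projective d-critical locus whose canonical bundle is not the restriction of any line bundle on $X$.

The line bundle on $X^\nat$ also exists for Artin stacks, and it agrees with the determinant of the cotangent complex of any $-1$-shifted symplectic derived scheme with truncation $(X,s)$.
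\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Joyce \cite{Joyc} introduced {\it d-critical loci\/} $(X,s)$ as classical models for the $-1$-shifted symplectic derived schemes of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. Such a space is covered by {\it critical charts\/} $R=\Crit(f)\subseteq U$ with $U$ smooth. Each embedding of charts $\Phi:U\hookrightarrow V$ gives an isomorphism $J_\Phi:K_U^{\ot2}|_R\to K_V^{\ot2}|_R$. Orientations, and with them the perverse sheaves of categorified Donaldson--Thomas theory \cite{BBDJS}, rest on the following result.

\begin{thm}[Joyce {\cite[Th.~2.28]{Joyc}}]\label{joyce}
Let $(X,s)$ be a d-critical locus, complex analytic or algebraic in characteristic $\ne2$. After restriction to $X^\red$, the line bundles $K_U^{\ot2}$ glue via the $J_\Phi$ to a line bundle $K_{X,s}$.
\end{thm}

Both $K_U^{\ot2}$ and $J_\Phi$ make sense without passing to $X^\red$, and critical loci are very often non-reduced. Reducedness enters because $J_\Phi$ is shown to be independent of $\Phi$ one point at a time.

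As far as we know, all later versions of the theorem have the same restriction. Brav, Bussi and Joyce \cite[Th.~6.6]{BBJ} identify $K_{X,s}$ with the determinant of the cotangent complex of a derived enhancement, on $X^\red$. Khan, Kinjo, Park and Safronov \cite{KKPS} treat families and higher stacks, again on $X^\red$. Brav, Bussi, Dupont, Joyce and Szendr\H oi \cite[Th.~3.1]{BBDJS} show that an automorphism of a chart which fixes $X$ has Jacobian $\pm1$ on $X^\red$. Hennion, Holstein and Robalo \cite{HHR} study such automorphisms up to isotopy.

We determine how far the restriction can be removed. Write $I\subseteq\O_U$ for the Jacobian ideal of a chart, so that $X$ is locally defined by $I$, and $X^\red$ by $\sqrt I$.

\begin{thm}\label{main}
Let $(X,s)$ be a d-critical locus, either complex analytic (when we put $p=0$) or algebraic in any characteristic $p$. There is a largest closed subspace $X^\nat\subseteq X$ on which the $K_U^{\ot2}$ glue via the $J_\Phi$. In a chart, its equations are
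\[
\det\bigl(1+(c+c^T)\,{\rm Hess}\,f\bigr)=1\quad\text{for all matrices $c$ over $\O_U$ with}\quad\textstyle\sum c_{ij}\,\pd_if\,\pd_jf=0 .
\]
\begin{itemize}
\item[\bf(a)] If $p=0$ then $X^\nat$ contains the subspace defined by the integral closure $\bar I$. There are examples in which $X^\nat$ equals this subspace and differs from $X$.
\item[\bf(b)] If $p$ is odd then $X^\nat$ contains the subscheme defined by $\overline{I^{1-1/p}}$. The exponent is optimal.
\item[\bf(c)] If $p=2$ then $X^\nat=X$.
\item[\bf(d)] For each $p\ne2$ there is a projective, orientable $(X,s)$ such that no line bundle on $X$ restricts to $K_{X,s}$.
\end{itemize}
\end{thm}

Thus Theorem \ref{joyce} holds for all d-critical loci with $X$ in place of $X^\red$ exactly in characteristic two. Part (a) has a geometric meaning. The smallest closed subscheme containing all points of $X$ is $X^\red$, and $\bar I$ defines the smallest one containing all {\it jets\/} $\Spec\K[\tau]/(\tau^\mu)\to X$.

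The proof begins with an exact formula for $J_\Phi/J_{\Phi'}$ on the non-reduced space. Its first nontrivial term is the divergence of a vector field $v$ with $v(\O_U)\subseteq I$ and $v(I)\subseteq I^2$. We bound this using the flow of $v$ if $p=0$, and using $v^p$ if $p$ is odd. For $p=2$ we use Pfaffians.
\medskip

\noindent{\bf Conventions.} The field $\K$ is algebraically closed of characteristic $p\ge0$. Schemes and stacks are locally of finite type over $\K$, and points are closed points. Except for statements on stacks and derived schemes, everything also applies to complex analytic spaces. Coordinates are \'etale or holomorphic coordinates.

\section{The main results}\label{s2}

Here we state our results, which together give Theorem \ref{main}, and work out some examples. The remaining proofs are in \S\S\ref{s3}--\ref{s7}.

\subsection{Morphisms of critical charts}

Joyce \cite[Th.~2.1(i),(ii), Prop.~2.3]{Joyc} defines a sheaf $\cS_X$ on each scheme $X$. If an open $R\subseteq X$ is closed in a smooth $U$, with ideal $I$, then
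\[
\cS_X|_R\cong\Ker\bigl(\d:\O_U/I^2\longrightarrow T^*U/I\cdot T^*U\bigr).
\]
A morphism $\phi:X\to Y$ induces a functorial pullback $\phi^\star$, computed by composing functions with any extension of $\phi$ to the smooth ambient spaces. The proofs of these facts do not use the assumption $p\ne2$ of \cite{Joyc}.

A {\it d-critical locus\/} is a pair $(X,s)$, where $s\in H^0(\cS_X)$ vanishes on $X^\red$, such that $X$ is covered by {\it critical charts}. These are embeddings $R\subseteq U$ as above, with a function $f$ such that $R=\Crit(f)$ and $s|_R=f+I^2$. We write a chart as $(U,f)$, and shrink charts about a given point without comment. The Hessian $H_f=(\pd_i\pd_jf)$ is a symmetric bilinear form on $TU|_R$, with kernel $T_xX$ at $x\in R$.

A {\it morphism of charts\/} $\Phi:(U,f)\to(V,g)$ is a map $U\to V$ which restricts to the identity on $R$, satisfies $g\circ\Phi=f$, and has injective derivative at each point of $R$. Then $H_g$ restricts to $H_f$. The {\it embeddings\/} of \cite{Joyc} are those morphisms which are locally closed embeddings.

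\begin{prop}\label{charts}
{\bf(a)} Any two charts at a point embed in a third.

\noindent{\bf(b)} Let $\Phi:(U,f)\to(V,g)$ be a morphism. Locally there is an $H_g$-orthogonal splitting $TV|_R=TU|_R\oplus N$, and $q=H_g|_N$ is nondegenerate. The isomorphism
\[
J_\Phi:K_U^{\ot2}|_R\longrightarrow K_V^{\ot2}|_R,\qquad\kappa\longmapsto\kappa\ot\det q,
\]
is independent of $N$, and $J_{\Psi\circ\Phi}=J_\Psi\circ J_\Phi$.
\end{prop}

For embeddings and $p\ne2$ this is contained in \cite[Th.~2.20, Prop.~2.25]{Joyc}. Joyce uses $\frac12q$ in place of $q$. Rescaling each $K_U^{\ot2}$ by $2^{-\dim U}$ passes between the two conventions, so we ignore the difference.

\subsection{The subscheme $X^\nat$ and its canonical bundle}

\begin{dfn}
Let $(U,f)$ be a chart and $c=(c_{ij})$ a local section of $TU\ot TU$. Put
\[
c(\d f)=\textstyle\sum_{i,j}c_{ij}\,\pd_if\,\pd_jf\in\O_U,\qquad
\Delta_f(c)=\det\bigl(1+(c+c^T)H_f\bigr)\in\O_R .
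\]
Neither depends on coordinates. We call $c$ a {\it relation\/} if $c(\d f)=0$.
\end{dfn}

\begin{prop}\label{key}
Let $(U,f)$ and $(U,f')$ be charts with the same $R\subseteq U$.

\noindent{\bf(a)} For any morphisms $\Phi:(U,f)\to(V,g)$ and $\Phi':(U,f')\to(V,g)$, there is locally a section $c$ with
\begin{equation}\label{keyeq}
f'=f+c(\d f)\qquad\text{and}\qquad J_\Phi=\Delta_f(c)\cdot J_{\Phi'} .
\end{equation}

\noindent{\bf(b)} For any $c$ with $f'=f+c(\d f)$, there are embeddings $\Phi,\Phi'$ satisfying \eqref{keyeq}.
\end{prop}

\begin{thm}\label{glue}
Let $(X,s)$ be a d-critical locus.
\begin{itemize}
\item[\bf(a)] There is a coherent ideal $\fd\subseteq\O_X$ which in every chart is generated by the $\Delta_f(c)-1$ for relations $c$. The subscheme $X^\nat$ it defines contains $X^\red$.
\item[\bf(b)] There is a line bundle $K^\nat_{X,s}$ on $X^\nat$, unique up to canonical isomorphism, with isomorphisms $\iota_{U,f}:K^\nat_{X,s}\to K_U^{\ot2}$ over $R\cap X^\nat$ for all charts, such that $\iota_{V,g}=J_\Phi\circ\iota_{U,f}$ for all morphisms $\Phi$. If $p\ne2$ then $K^\nat_{X,s}|_{X^\red}\cong K_{X,s}$.
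\item[\bf(c)] Suppose a closed subscheme $Y\subseteq X$ carries a line bundle with isomorphisms $\iota_{U,f}$ satisfying this identity for all embeddings $\Phi$. Then $Y\subseteq X^\nat$.
\end{itemize}
\end{thm}

\subsection{The size of $X^\nat$}

\begin{dfn}
Let $0<\theta\le1$ be rational. Define $X^{[\theta]}\subseteq X$ by the ideal of local functions which vanish modulo $\tau^{\lceil\theta\mu\rceil}$ on every jet $\Spec\K[\tau]/(\tau^\mu)\to X$, for all $\mu\ge1$.
\end{dfn}

In a chart, jets lift to formal arcs $\gamma$ in $U$. So $X^{[\theta]}$ is defined by the rational power
\[
\overline{I^\theta}=\{h:\ord_\gamma h\ge\theta\ord_\gamma I\text{ for all }\gamma\}.
\]
This ideal is coherent, as it can be computed on the normalized blow-up of $I$. For $\theta=1$ it is the integral closure $\bar I$, by the valuative criterion \cite{HuSw,LeTe}. The description of $\bar I$ by jets appears in de Fernex, Ein and Ishii \cite[\S4]{FEI}. Note that $X^{[\theta]}$ does not depend on $s$.

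\begin{thm}\label{size}
Let $(X,s)$ be a d-critical locus.
\begin{itemize}
\item[\bf(a)] If $p=0$ then $X^{[1]}\subseteq X^\nat$.
\item[\bf(b)] If $p$ is odd then $X^{[1-1/p]}\subseteq X^\nat$.
\item[\bf(c)] If $p=2$ then $X^\nat=X$, and $K^\nat_{X,s}|_{X^\red}$ has a canonical square root.
\item[\bf(d)] For any $p$, we have $X^\nat=X$ on each chart for which $\Sym^2I\to I^2$ is injective.
\end{itemize}
\end{thm}

The ideals in (d) are the {\it syzygetic\/} ideals of Simis and Vasconcelos \cite{SiVa}. They include those generated by regular sequences, so (d) covers isolated critical points. Part (a) sharpens the result on Jacobians from \cite{BBDJS} quoted in the introduction:

\begin{cor}
Let $f$ be a holomorphic germ with a critical point at $0\in\mathbb C^m$. Let $\Phi$ be a biholomorphic germ with $f\circ\Phi=f$ and $\Phi\equiv\id$ modulo $I$. Then $\det\d\Phi\equiv\pm1$ modulo $\bar I$. Equivalently, $|\det\d\Phi\mp1|\le C|\d f|$ near $0$ for some constant $C$.
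\end{cor}

Indeed $J_\Phi=(\det\d\Phi)^{-2}$ agrees with $J_\id=1$ on $X^{[1]}$, and one of $\det\d\Phi\pm1$ is a unit. The equivalence is the analytic criterion for integral dependence \cite{LeTe}.

\subsection{Examples, and sharpness}

\begin{ex}
Let $p=0$ and $f=yz^2$, as in \cite[Ex.~2.39]{Joyc}. Then $I=(z)\cap(y,z)^2$ is integrally closed, so $X^\red\ne X^{[1]}=X^\nat=X$.
\end{ex}

\begin{ex}\label{local}
Let $p\ne2$, and let $X_0\subset\bA^5$ be the critical locus of
\[
f_0=t_1x^2+t_2y^2+t_3^2xy .
\]
Then $I=(x^2,\,y^2,\,t_3xy,\,2t_1x+t_3^2y,\,2t_2y+t_3^2x)$. The tensor $c=\pd_{t_3}\ot\pd_{t_3}-4t_3^2\,\pd_{t_1}\ot\pd_{t_2}$ is a relation. The coefficient of $\lambda$ in $\Delta_{f_0}(\lambda c)$ is $\tr((c+c^T)H_{f_0})=4xy$, so $xy\in\fd$. Setting $t_1=t_2=t_3=0$ shows that $xy\notin I$. Hence $X_0^\nat\ne X_0$.

We claim that $\bar I$ equals $I'=I+(xy)$. Clearly $I'\subseteq\bar I\subseteq(x,y)$. The $\K[t_1,t_2,t_3]$-module $(x,y)/I'$ is the cokernel of a $2\times2$ matrix with irreducible determinant $e=4t_1t_2-t_3^4$. It has projective dimension one, so $(e)$ is its only associated prime. It is therefore enough to prove $\bar I=I'$ where $t_1\ne0$. There, completing the square gives $f_0=t_1\tilde x^2+\tilde t_2y^2$ in new coordinates, and $I=(\tilde x,y^2,\tilde t_2y)$ is integrally closed. This proves the claim. So for $p=0$, Theorem \ref{size}(a) gives
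\[
X_0^\red\subsetneq X_0^{[1]}=X_0^\nat\subsetneq X_0 .
\]
\end{ex}

\begin{ex}
Let $p$ be odd and $f=ux^p+wx^{p-1}y$ on $\bA^4$. Then $c=\pd_u\ot\pd_x+\pd_w\ot\pd_y$ is a relation with $\tr((c+c^T)H_f)=2x^{p-1}$, so $x^{p-1}\in\fd$. This function is nonzero on the jet $\Spec\K[\tau]/(\tau^p)\to X$ given by $x=\tau$ and $y=u=w=0$. If $\theta>1-1/p$ then $\lceil\theta p\rceil=p$, so $X^{[\theta]}\not\subseteq X^\nat$.
\end{ex}

These examples leave open whether $K_{X,s}$ always extends to $X$ in some non-canonical way. It does not.

\begin{thm}\label{global}
Let $p\ne2$, and let $Q$ be a smooth quadric threefold. There is a projective d-critical locus $(X,s)$ with $X^\red=\bP^2\times Q$ and $K_{X,s}\cong\O(-2,-2)$, such that $\O(i,j)$ extends to a line bundle on $X$ if and only if $i=3j$ in $\K$.

In particular, $K_{X,s}$ has a square root but does not extend to $X$. If $p=0$, no nonzero power of $K_{X,s}$ extends.
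\end{thm}

\subsection{Artin stacks and derived schemes}

The next theorem extends \cite[Prop.~2.30, Th.~2.56]{Joyc}. A {\it d-critical stack\/} $(X,s)$ is an Artin stack with d-critical structures $s_T$ on all schemes $T$ smooth over $X$, compatible with pullback.

\begin{thm}\label{stack}
{\bf(a)} Let $(X,s),(Y,t)$ be d-critical loci, and $\phi:X\to Y$ be smooth with $\phi^\star(t)=s$. Then $X^\nat=\phi^{-1}(Y^\nat)$. On $X^\nat$ there is a natural isomorphism
\[
\Upsilon_\phi:\phi^*(K^\nat_{Y,t})\ot(\det T^*_{X/Y})^{\ot2}\longrightarrow K^\nat_{X,s},
\]
compatible with composition.

\noindent{\bf(b)} A d-critical stack $(X,s)$ has a natural closed substack $X^\nat$ with a line bundle $K^\nat_{X,s}$. Their pullbacks along any smooth $T\to X$ are $T^\nat$ and $K^\nat_{T,s_T}\ot(\det T^*_{T/X})^{\ot-2}$.
\end{thm}

Finally we extend the comparison in \cite[Th.~6.6]{BBJ} from $X^\red$ to $X^\nat$.

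\begin{thm}\label{derived}
Let $p=0$, and let $(\bX,\omega)$ be a $-1$-shifted symplectic derived $\K$-scheme with associated d-critical locus $(X,s)$. Then there is a natural isomorphism $\det(\mathbb L_\bX)|_{X^\nat}\cong K^\nat_{X,s}$.
\end{thm}

\section{Comparing critical charts}\label{s3}

\subsection{Proof of Proposition \ref{charts}}\label{s31}

For (a) we follow \cite[\S5.1--\S5.2]{Joyc}, using Lagrange multipliers to avoid division by 2. Let $(U,f),(V,g)$ be charts at $x$. Write $V=\{z_1=\cdots=z_k=0\}$ in an open subset $\tilde V$ of an affine space, where the $z_a$ are part of a coordinate system, and extend $g$ to $\tilde g$ on $\tilde V$. The critical locus of $\tilde g+\sum z_aw_a$ on $\tilde V\times\bA^k$ is given by $z=0$, $w=-\pd\tilde g/\pd z$ and $\d g=0$. So $(\id,-\pd\tilde g/\pd z)$ embeds $(V,g)$ in a chart which is open in an affine space. We may therefore assume that $V$ itself is open in an affine space.

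Lifting coordinates now gives $\Theta:U\to V$ which is the identity on $X$ near $x$. As $f$ and $g\circ\Theta$ both represent $s$, we have $f-g\circ\Theta=\sum_{a=1}^nr_ar_a'$ with $r_a,r_a'\in I$. Also $\O_{U,x}=\Theta^*\O_{V,x}+I$. So by adding finitely many terms with $r'_a=0$ we can make $(\Theta,r,r')$ an embedding near $x$. Then $(\Theta,r,r')$ and $(\id,0,0)$ embed the two charts in $(V\times\bA^{2n},g+\sum y_az_a)$.

For (b), choose coordinates on $U$ and $V$. Let $P$ be the Jacobian matrix of $\Phi$, and put $H=H_f$, $G=H_g$. The entries of $(\nabla g)\circ\Phi$ lie in $I$, so $(\nabla g)\circ\Phi=M_0\nabla f$ for some matrix $M_0$. The chain rule gives $P^TM_0\nabla f=\nabla f$. Choose a right inverse $P^+$ of $P^T$, and set $M=M_0+P^+(1-P^TM_0)$. Then
\begin{equation}\label{M}
(\nabla g)\circ\Phi=M\nabla f,\qquad M^TP=1,\qquad GP=MH\ \text{ on }R,
\end{equation}
where the last equation is the derivative of the first.

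By \eqref{M}, $N=\Ker M^T$ is an orthogonal complement to $TU|_R$. The form $q$ is nondegenerate, since at each point $\Ker G=T_xX\subseteq T_xU$. Any other orthogonal complement is the graph of some $\sigma:N\to TU|_R$ with $H\sigma=0$. It induces the same form $q+\sigma^TH\sigma=q$ on the normal bundle. Finally, the sum of orthogonal complements for $\Phi$ and $\Psi$ is one for $\Psi\circ\Phi$, so $J_{\Psi\circ\Phi}=J_\Psi\circ J_\Phi$.\qed

\subsection{Proof of Proposition \ref{key}}

Keep the notation $P,M,H,G$ for $\Phi$. Let $P'$ be the Jacobian matrix of $\Phi'$, and put $H'=H_{f'}$ and $m=\dim U$. As $\Phi$ and $\Phi'$ agree on $R$, in coordinates $\Phi'=\Phi+a\nabla f$ for some matrix $a$. Taylor's formula gives
\[
f'-f\equiv\bigl((\nabla g)\circ\Phi\bigr)^Ta\nabla f+(a\nabla f)^TG_0\,(a\nabla f)\pmod{I^3},
\]
where $G_0+G_0^T=G$ on $R$. Hence $f'=f+c(\d f)$ for some $c\equiv M^Ta+a^TG_0a$ modulo $I$.

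From now on we work on $R$, where $P'=P+aH$. Put
\[
b=c+c^T=M^Ta+a^TM+a^TGa,\qquad M'=M+Ga,\qquad S=1+bH .
\]
Using \eqref{M} we find
\[
GP'=M'H,\qquad M'^TP'=S,\qquad H'=P'^TGP'=HS .
\]
The matrix $S$ is invertible. For if $Su=0$ at a point $x$, then $u\in\Ker H'=T_xX=\Ker H$, so $u=Su=0$. It follows that $\Ker M'^T$ is an orthogonal complement for $\Phi'$.

Let the columns of $L,L'$ be bases of $\Ker M^T,\Ker M'^T$, and put $q=L^TGL$ and $q'=L'^TGL'$. In the coordinate trivializations,
\[
J_\Phi=\frac{\det q}{\det(P,L)^2},\qquad J_{\Phi'}=\frac{\det q'}{\det(P',L')^2}.
\]
We compute a bordered determinant in two ways. Row and column operations using $a$ show that
\[
\Gamma:=\det\begin{pmatrix}G&M'\\M'^T&0\end{pmatrix}=\det\begin{pmatrix}G&M\\M^T&-b\end{pmatrix}.
\]
In the bases $(P',L')$ and $(P,L)$ of $TV|_R$ respectively, these two matrices become
\[
\begin{pmatrix}H'&0&S^T\\0&q'&0\\S&0&0\end{pmatrix}\qquad\text{and}\qquad
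\begin{pmatrix}H&0&1\\0&q&0\\1&0&-b\end{pmatrix}.
\]
Therefore $(\det S)^2J_{\Phi'}=(-1)^m\Gamma=(\det S)J_\Phi$. Since $\det S=\Delta_f(c)$, this proves (a).

For (b), take $V=U\times\bA^m\times\bA^m$ and $g=f+\sum y_iz_i$. Let $\Phi=(\id,0,0)$ and $\Phi'=(\id,\nabla f,c\nabla f)$. In the calculation above we may take $M^T=(1,0,0)$ and $a^T=(0,1,c^T)$, which gives $b=c+c^T$ for the given $c$.\qed

\section{The canonical bundle on $X^\nat$}\label{s4}

\subsection{Relations}

Define $e_k$ by $\det(1+\lambda A)=\sum_k\lambda^ke_k(A)$.

\begin{lem}\label{rel}
Let $c$ be a relation on $(U,f)$, and put $b=c+c^T$ and $H=H_f$.
\begin{itemize}
\item[\bf(a)] The vector field $v=\sum b_{ij}(\pd_jf)\pd_i$ satisfies $v(\O_U)\subseteq I$ and $v(I)\subseteq I^2$. Its divergence is $e_1(bH)$ modulo $I$.
\item[\bf(b)] $HbH=0$ on $R$.
\item[\bf(c)] If $c'$ is another relation then $\Delta_f(c+c')=\Delta_f(c)\Delta_f(c')$.
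\end{itemize}
\end{lem}

\begin{proof}
Differentiating $c(\d f)=0$ gives
\[
v(\pd_kf)=-\textstyle\sum_{i,j}(\pd_kc_{ij})\,\pd_if\,\pd_jf\in I^2 .
\]
This implies $v(I)\subseteq I^2$, and the rest of (a) is immediate. Differentiating again and reducing modulo $I$ gives (b). By (b) we have $(1+bH)(1+b'H)=1+(b+b')H$, which gives (c).
\end{proof}

The relations form a coherent sheaf. If $c_1,\ldots,c_r$ generate it locally, and $b_j=c_j+c_j^T$, then
\begin{equation}\label{gens}
\Delta_f\bigl(\textstyle\sum_j\lambda_jc_j\bigr)=\prod_j\sum_k\lambda_j^k\,e_k(b_jH).
\end{equation}
As $\K$ is infinite, the ideal $\fd_f\subseteq\O_R$ generated by all $\Delta_f(c)-1$ is thus generated by the $e_k(b_jH)$ for $k\ge1$. In particular it is coherent. It vanishes on $R^\red$, since $(b_jH)^2=0$.

By flatness, the $c_j$ also generate the relations over a completed local ring $\hat\O_{U,x}$. So \eqref{gens} shows that $\Delta_f(c)-1\in\fd_f\hat\O_{X,x}$ for formal relations $c$ as well.

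\subsection{Proof of Theorem \ref{glue}}\label{s42}

For (a), by Proposition \ref{charts}(a) it remains to show that $\fd_f=\fd_g$ on $R$ for each embedding $\Phi:(U,f)\to(V,g)$.

Let $c$ be a relation for $g$. By Proposition \ref{key}(b) there are embeddings $\Psi,\Psi'$ of $(V,g)$ with
\[
\Delta_g(c)=J_\Psi/J_{\Psi'}=J_{\Psi\circ\Phi}/J_{\Psi'\circ\Phi}.
\]
This lies in $1+\fd_f$ by Proposition \ref{key}(a). Hence $\fd_g\subseteq\fd_f$.

The reverse inclusion may be checked after completion at a point. Choose formal coordinates $(y,z)$ on $V$ with $\Phi(y)=(y,0)$. Then $M^T=(1,A(y))$ in \eqref{M}. The retraction $\pi(y,z)=y+A(y)z$ is the identity on $X$, and has derivative $M^T$ along $U$. So $(\nabla f)\circ\pi=E\nabla g$ for some matrix $E$. Differentiating gives $EG=HM^T=P^TG$ on $X$, and therefore
\[
EGE^T=P^T(EG)^T=P^TGP=H .
\]
If $c$ is a relation for $f$, then $c'=E^T(c\circ\pi)E$ is a formal relation for $g$. With $b=c+c^T$ we get
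\[
\Delta_g(c')=\det(1+E^TbEG)=\det(1+bEGE^T)=\Delta_f(c).
\]
Hence $\fd_f\subseteq\fd_g$, proving (a).

For (b) we use the gluing scheme of \cite[\S6.3]{Joyc}. By Proposition \ref{key}(a), the restriction of $J_\Phi$ to $X^\nat$ depends only on the source and target of $\Phi$. Given two charts at a point, choose morphisms $\Phi,\Psi$ from them to a third, and take $J_\Psi^{-1}\circ J_\Phi$ as the transition map on $X^\nat$. Two choices of third chart embed in a fourth, so the result is independent of choices, and is defined on the whole overlap. Any three charts at a point embed in a common one, which gives the cocycle condition. This constructs $K^\nat_{X,s}$. The transition maps are forced by the stated identity, which gives uniqueness. The same identity characterizes $K_{X,s}$ on $X^\red$.

In (c), any two embeddings $\Phi,\Phi'$ between the same charts have $J_\Phi=J_{\Phi'}$ on $Y$. By Proposition \ref{key}(b), $\fd$ vanishes on $Y$.\qed

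\section{The size of $X^\nat$}\label{s5}

\subsection{A bound on divergences}

\begin{lem}\label{div}
Let $I$ be an ideal of $A=\K[[x_1,\ldots,x_m]]$. Let $v=\sum v_i\pd_i$ satisfy $v(A)\subseteq I$ and $v(I)\subseteq I^2$, and put $\delta=\sum\pd_iv_i$.
\begin{itemize}
\item[\bf(a)] Suppose $p=0$. If $\gamma:A\to\K[[\tau]]$ is a $\K$-algebra homomorphism with $\gamma(I)\subseteq(\tau^\mu)$, then $\gamma(\delta)\in(\tau^\mu)$.
\item[\bf(b)] Suppose $p>0$. Then $\delta^p\in I^{p-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Set $I^k=A$ for $k\le0$. Then $v(I^k)\subseteq I^{k+1}$ and $\pd_j(I^k)\subseteq I^{k-1}$ for all integers $k$.

For (a), consider the automorphism $\varphi_t=\exp(tv)$ of $A[[t]]$ and its Jacobian
\[
u(t)=\det\bigl(\pd_j\varphi_t(x_i)\bigr)=1+\delta t+\cdots .
\]
The coefficient of $t^k$ in $\varphi_t(x_i)$ lies in $I^k$. So the coefficient of $t^k$ in $u(t)$ lies in $I^{k-m}$. The chain rule gives $u(t)^{-1}=\varphi_t(u(-t))$, so the same is true of $u(t)^{-1}$.

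Apply $\gamma$ to the coefficients and substitute $t=\tau^{-\mu}\eta$. Both series then lie in $\tau^{-m\mu}\K[[\tau,\eta]]$, so $u$ becomes a unit $\bar u$ of $\K[[\tau,\eta]][\tau^{-1}]$. As $\tau$ is prime, $\bar u$ is $\tau^n$ times a unit of $\K[[\tau,\eta]]$ for some integer $n$. Setting $\eta=0$ shows that $n=0$. Hence the coefficient $\tau^{-\mu}\gamma(\delta)$ of $\eta$ lies in $\K[[\tau]]$.

For (b), the Lie derivatives satisfy $(\mathcal L_v)^p=\mathcal L_{v^p}$, because both sides are derivations of the de Rham algebra which commute with $\d$ and agree on $A$. Apply this to $\d x_1\wedge\cdots\wedge\d x_m$. Jacobson's formula for $p$th powers gives
\[
\textstyle\sum_i\pd_i\bigl(v^p(x_i)\bigr)=(v+\delta)^p(1)=\delta^p+v^{p-1}(\delta).
\]
The left hand side and $v^{p-1}(\delta)$ both lie in $I^{p-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{size}}

For (a) and (b), lift a jet $\Spec\K[\tau]/(\tau^\mu)\to X$ to an arc $\gamma:\hat\O_{U,x}\to\K[[\tau]]$ in a chart, so that $\gamma(I)\subseteq(\tau^\mu)$. Let $c$ be a relation and $b=c+c^T$, and regard $H=(\pd_i\pd_jf)$ as a matrix over $\O_U$. We must bound the orders of the generators $e_k(bH)$ of $\fd$ along $\gamma$.

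By Lemma \ref{rel}(b), $\gamma(bH)^2$ is divisible by $\tau^\mu$. So the eigenvalues of $\gamma(bH)$, in an algebraic closure of $\K((\tau))$, have order at least $\mu/2$. Thus $e_k(bH)$ has order at least $\mu$ for $k\ge2$. By Lemmas \ref{rel}(a) and \ref{div}, $e_1(bH)$ has order at least $\mu$ if $p=0$, and at least $(1-1/p)\mu$ if $p>0$. This proves (a) and (b).

For (c), first let $b,b',H$ be generic alternating matrices over $\mathbb Z$. Define an integer polynomial by
\[
\Pi(b,H)=\pm\,{\rm Pf}\begin{pmatrix}H&1\\-1&b\end{pmatrix},\qquad\text{so that}\qquad\Pi(b,H)^2=\det(1+bH),
\]
choosing the sign so that $\Pi(0,H)=1$. Invert $\det(1+bH)$. The matrix $\tilde H=H(1+bH)^{-1}$ is alternating, and $(1+b'\tilde H)(1+bH)=1+(b+b')H$. Hence
\begin{equation}\label{pf}
\Pi(b+b',H)=\Pi(b',\tilde H)\,\Pi(b,H),
\end{equation}
since the two sides have the same square in an integral domain, and both equal 1 at $b=b'=0$.

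Now let $p=2$ and let $c$ be a relation. Then $b=c+c^T$ and $H=H_f$ are both alternating. On $R$ the matrix $1+bH$ is invertible and $\tilde H=H$, as $HbH=0$. Taking $b'=b$ in \eqref{pf} gives
\[
\Delta_f(c)=\Pi(b,H)^2=\Pi(2b,H)=1 .
\]
So $\fd=0$. Moreover each form $q$ in Proposition \ref{charts}(b) is alternating, so $J_\Phi$ is the square of the isomorphism $K_U|_R\to K_V|_R$ given by ${\rm Pf}(q)$. Squaring is injective on $\O_{X^\red}$. So on $X^\red$ these isomorphisms are independent of $\Phi$ and compatible with composition. They glue the $K_U$ as in \S\ref{s42}, proving (c).

In (d), the relations form the kernel of $TU\ot TU\to\Sym^2I$. This is generated by the tensors $u\ot w-w\ot u$, and the tensors $u\ot w$ with $u(f)=0$. For the first kind $b=0$. For the second, differentiating $u(f)=0$ gives $Hu=0$ on $R$, so
\[
\Delta_f(u\ot w)=\det(1+uw^TH)=1+w^THu=1 .
\]
Lemma \ref{rel}(c) now gives $\fd=0$.\qed

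\section{A canonical bundle which does not extend}\label{s6}

We prove Theorem \ref{global}. We first globalize Example \ref{local}, and then reglue the result using the method of Hartshorne's non-projective double plane \cite[Ex.~III.5.9]{Hart}. The complex analytic case follows from the algebraic one by GAGA.

\subsection{A projective critical locus}

Put $F=\bP^2\times Q$ and $Z=\O(1,1)$, so that $K_F=Z^{-3}$. Choose general sections $t_3\in H^0(Z)$ and $t_1,t_2\in H^0(Z^2)$. They cut out transversely a smooth connected surface $B\subset F$, with $K_B\cong Z^2|_B$. Let $U$ be the total space of $Z^{-1}\oplus Z^{-1}$, with fibre coordinates $x,y$. Put
\[
f=t_1x^2+t_2y^2+t_3^2xy\in H^0(\O_U),\qquad Y=\Crit(f).
\]

The hypersurface $\{f=0\}\subset F\times\bP^1$ is smooth. Indeed $Z^2$ is very ample, so a singularity at a given point imposes 7 independent affine conditions on $(t_1,t_2)$ if $xy\ne0$, and at least 6 if $xy=0$. These two loci have dimensions 6 and 5. Since $2f=x\pd_xf+y\pd_yf$, a point of $Y$ off the zero section would give such a singularity. Hence $Y^\red=F$.

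Grade the $\O_F$-algebra $\O_Y$ by degree in $x,y$. At a point of $F\setminus B$ the quadratic form $f$ is nonzero. So the fibre of $\O_Y$ there is a finite-dimensional quotient of a polynomial ring in one variable by homogeneous equations of degree at most 2. It therefore vanishes in degrees $\ge2$.

Near a point of $B$, trivialize $Z$. Then $(t_1,t_2,t_3,x,y)$ is a smooth map to $\bA^5$ which pulls back $f_0$ to $f$. It restricts to a map $\phi$ from an open set of $Y$ to $X_0$, and the d-critical structure of $Y$ is pulled back by $\phi$. From the ideal in Example \ref{local} we see that $\O_Y$ vanishes in degrees $\ge3$, and that its degree 2 part is $Z^2|_B\cdot xy\cong K_B$. Thus
\[
\O_Y=\O_F\oplus\mathcal N\oplus K_B,\qquad\mathcal N^2=K_B,\qquad\mathcal N^3=0,
\]
where $\mathcal N$ is the degree 1 part.

\subsection{Regluing}

A local section $\xi$ of $TB\ot K_B$ defines a derivation $\O_F\to\O_B\to K_B$. It gives an algebra automorphism of $\O_Y$,
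\[
\sigma_\xi(h,n,k)=\bigl(h,n,k+\xi(h)\bigr),\qquad\text{with}\qquad\sigma_{\xi+\xi'}=\sigma_\xi\circ\sigma_{\xi'} .
\]
Away from $B$ this is the identity. Near $B$ it fixes $x,y$, and it fixes the $t_i$ because they vanish on $B$. So it commutes with $\phi$, and preserves the d-critical structure.

We have $TB\ot K_B\cong T^*B$. Put $D=\O(2,-1)$, and represent $c_1(D|_B)\in H^1(B,T^*B)$ by a \v Cech cocycle $(\xi_{ij})$ for an affine cover $(F_i)$ of $F$. Gluing the $Y|_{F_i}$ by the $\sigma_{\xi_{ij}}$ gives a proper d-critical locus $(X,s)$ with $X^\red=F$ and charts $(U|_{F_i},f)$.

By \cite[Th.~2.28(iv)]{Joyc}, the value of $\iota_{U,f}$ at a point is determined by the Hessian and the inclusion of Zariski tangent spaces at that point. The $\sigma_\xi$ act trivially on Zariski tangent spaces, as $K_B=\mathcal N^2$. So the transition maps of $K_{X,s}$ are the same as for $Y$, and
\[
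K_{X,s}\cong K_U^{\ot2}|_F=(K_F\ot Z^2)^{\ot2}=\O(-2,-2).
\]

\subsection{Line bundles on $X$}

The regluing preserves parity of degree. So $\O_X=\mathcal E\oplus\mathcal N$, where $\mathcal E$ is the square-zero extension of $\O_F$ by $K_B$ defined by $(\xi_{ij})$. Each unit of $\O_X$ is uniquely $e\cdot(1+n+\frac12n^2)$ with $e\in\mathcal E^\times$ and $n\in\mathcal N$. Sending it to $e$ is a homomorphism $\O_X^\times\to\mathcal E^\times$ over $\O_F^\times$. Hence a line bundle $L$ on $F$ extends to $X$ if and only if it extends to $(F,\mathcal E)$.

Let $L$ have transition functions $l_{ij}$, and lift $l_{ij}$ to $\mathcal E$ using the splitting over $F_i$. The coboundary of the lifts is $1\pm\xi_{ij}(\d\log l_{jk})$. Under $TB\ot K_B\cong T^*B$, contraction becomes wedge product up to sign. So the obstruction to extending $L$ is
\[
\pm\,c_1(D|_B)\cup c_1(L|_B)\in H^2(B,K_B)\cong\K .
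\]
Up to sign this is the image in $\K$ of the intersection number $D\cdot L\cdot B$, by \cite[Ex.~V.1.8]{Hart}.

Let $h_1,h_2$ be the hyperplane classes of $\bP^2,Q$. Then $h_1^2h_2^3=2$ and $[B]=4(h_1+h_2)^3$. So on $B$ we have $h_1^2=8$ and $h_1h_2=h_2^2=24$, and
\[
D\cdot\O(i,j)\cdot B=8(3j-i).
\]
As $p\ne2$, the bundle $\O(i,j)$ extends exactly when $i=3j$ in $\K$. In particular the ample bundle $\O(3,1)$ extends, so $X$ is projective. Also $K_{X,s}^{\ot n}$ extends exactly when $4n=0$ in $\K$.\qed

\section{Artin stacks and derived schemes}\label{s7}

\subsection{Proof of Theorem \ref{stack}}

Let $x\in X$ and let $(V,g)$ be a chart at $\phi(x)$. Lifting local equations, extend $\phi$ to a smooth map $\Phi:U\to V$ with $\Phi^{-1}(Y)=X$ near $x$. Then $(U,f)$ is a chart, where $f=g\circ\Phi$.

In coordinates adapted to $\Phi$ we have $\nabla f=(\nabla g,0)$ and $H_f=H_g\oplus0$. So $c(\d f)$ and $\Delta_f(c)$ involve only the upper left block of $c$. By flatness, the relations in this block are generated by pullbacks of relations for $g$. Equation \eqref{gens} now gives $X^\nat=\phi^{-1}(Y^\nat)$.

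As in \cite[\S6.4]{Joyc}, define $\Upsilon_\phi$ near $x$ by squaring $\Phi^*K_V\ot\det T^*_{U/V}\cong K_U$. We check that this is independent of the two choices made.

Let $U_1,U_2$ be two extensions over $V$, of relative dimension $r$. The diagonal $X\subseteq X\times_YX$ is locally cut out by $r$ equations. Lifting them to $U_1\times_VU_2$ gives a third extension $U_3$. By the Jacobian criterion, the projections $U_3\to U_1,U_2$ are \'etale near $x$, and they are morphisms of charts over $V$. So $U_1$ and $U_2$ give the same $\Upsilon_\phi$ by Theorem \ref{glue}(b).

Next let $V\to V'$ be an embedding of charts, and $U'$ an extension over $V'$. Then $U=U'\times_{V'}V$ is an extension over $V$. The form $q$ for $U\to U'$ is the pullback of that for $V\to V'$, so $V$ and $V'$ give the same $\Upsilon_\phi$. By Proposition \ref{charts}(a), $\Upsilon_\phi$ is well defined. Choosing extensions successively shows compatibility with composition. This proves (a).

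By (a), the subschemes $T^\nat$ and the line bundles $K^\nat_{T,s_T}\ot(\det T^*_{T/X})^{\ot-2}$ are compatible with smooth morphisms over $X$, and the compatibilities satisfy the cocycle condition. Smooth descent gives (b).\qed

\subsection{Proof of Theorem \ref{derived}}

We use three results of \cite{BBJ}; see also \cite[\S2.3--\S2.4]{BBBJ}. Write $D$ for the differential of a cdga, and $\dd$ for the de Rham differential. They are anticommuting odd derivations.
\begin{itemize}
\item[(i)] \cite[Th.s~5.18, 6.6]{BBJ} $\bX$ is covered by {\it Darboux charts}. These are spectra of Koszul algebras $\O_U[y_1,\ldots,y_n]$ with $Dy_i=\pd f/\pd x_i$, where $(U,f)$ is a chart on $(X,s)$, and $\omega$ is represented by $\dd\lambda$ for $\lambda=\sum y_i\,\dd x_i$.
\item[(ii)] \cite[Th.~4.2]{BBJ} Two such algebras at $x\in X$ admit maps to a standard form cdga $C$ minimal at $x$, which induce open inclusions compatible with the maps to $\bX$. Here minimality means that $C=\O_W[y_1,\ldots,y_m]$ is a Koszul algebra, with $Dy_i=\sigma_i$ and $W$ smooth of dimension $m=\dim T_xX$.
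\item[(iii)] \cite[Prop.~5.7(c)]{BBJ} The images $(h_1,\lambda_1),(h_2,\lambda_2)$ in $C$ of the two pairs $(f,\lambda)$ satisfy $h_2-h_1=-D\Psi$ and $\lambda_2-\lambda_1=\dd\Psi+D\psi$, for some $\Psi\in C^{-1}$ and $\psi\in(\Omega^1_C)^{-2}$.
\end{itemize}
In a Darboux chart, $\mathbb L_\bX|_R$ is the complex $H_f:TU|_R\to T^*U|_R$, with determinant $K_U^{\ot2}|_R$. Composing with $\iota_{U,f}^{-1}$ gives the required isomorphism locally. We must show that two Darboux charts $(U_k,f_k)$, $k=1,2$, give the same isomorphism near $x$.

The maps in (ii) consist of morphisms $\Theta_k:W\to U_k$, with Jacobian matrices $P_k$, and matrices $M_k$ with $(\nabla f_k)\circ\Theta_k=M_k\sigma$. Put $\alpha_k=P_k^TM_k$. In coordinates $w_i$ on $W$ we have
\[
h_k=f_k\circ\Theta_k,\qquad\nabla h_k=\alpha_k\sigma,\qquad\lambda_k=\textstyle\sum(\alpha_k)_{ij}\,y_j\,\dd w_i .
\]
The induced quasi-isomorphism of cotangent complexes on $X$ is $M_k^T$ in degree $-1$, and $P_k^T$ in degree $0$. At $x$ its target has zero differential, and $P_k$ maps $T_xW$ isomorphically to $\Ker H_{f_k}$. So $\alpha_k^T=M_k^TP_k$ is invertible near $x$. Hence $(W,h_k)$ is a chart and $\Theta_k$ is a morphism of charts.

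As in \S\ref{s31}, $N=\Ker M_k^T$ is an orthogonal complement for $\Theta_k$. The quasi-isomorphism is surjective, with kernel $q:N\to N^*$. Write $\Omega=\d w_1\wedge\cdots\wedge\d w_m$. Taking determinants, the standard generator of $\det\mathbb L_C|_X$ corresponds to $J_{\Theta_k}(\det\alpha_k\cdot\Omega^{\ot2})$ in $K_{U_k}^{\ot2}$. So the $k$th Darboux chart sends this generator to
\begin{equation}\label{gen}
\iota_{W,h_k}^{-1}\bigl(\det\alpha_k\cdot\Omega^{\ot2}\bigr)\in K^\nat_{X,s}.
\end{equation}

After changing the basis $y_j$ we may suppose that $\alpha_1=1$, so $\sigma=\nabla h_1$. In (iii), write $\Psi=\sum u_jy_j$, and write $\psi$ as $\sum c_{ij}\,y_i\,\dd y_j$ plus terms in $y_iy_j\,\dd w_l$. The form $\lambda_2-\lambda_1$ has no terms in $\dd y_j$, so $u_j=-\sum_ic_{ij}\sigma_i$. Therefore
\[
h_2=h_1+c(\d h_1),\qquad\lambda_2-\lambda_1\equiv\textstyle\sum(c_{ij}+c_{ji})\,y_j\,\dd\sigma_i\pmod I .
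\]
Thus $\alpha_2=1+H_{h_1}(c+c^T)$ on $X$, and $\det\alpha_2=\Delta_{h_1}(c)$. On the other hand, Proposition \ref{key}(b) and Theorem \ref{glue}(b) give $\iota_{W,h_2}=\Delta_{h_1}(c)\cdot\iota_{W,h_1}$ on $X^\nat$. So \eqref{gen} is the same for $k=1$ and $k=2$.\qed

\end{document}
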